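\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Smoothing for nonlinear time-fractional equations]{Smoothing principle for nonlinear time-fractional evolution equations and regularity of fractional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

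\begin{abstract}
We study the equation
$$\frac{d}{dt}\int_0^t k(t-s)\big(u(s)-u_0\big)ds+Au(t)\ni0$$
with a convex singular kernel $k$ and a nonlinear $m$-accretive operator $A$ in an arbitrary Banach space. We show that it has a strong solution for every such $A$ and every $u_0$ in the closure of the domain if and only if $k(\delta)\big/\big(\log(1/\delta)\int_0^\delta k\big)\to\infty$ as $\delta\searrow0$. This condition holds for all Caputo derivatives of order $\alpha\in(0,1)$. As a consequence, we obtain the regularity of time-fractional scalar conservation laws with arbitrary $C^1$ flux $f$ and arbitrary bounded data. In any dimension, $\dv f(u)$ is locally integrable at every positive time. In dimension one, $f(u)$ is H\"older continuous with the optimal exponent $1-\alpha$, and all solutions are continuous if and only if $f$ is strictly monotone.
\end{abstract}

\maketitle

\section{Introduction}

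Particles which move through a porous or disordered medium may be trapped for very long times. On the macroscopic level, such trapping replaces the time derivative in a transport equation by an operator with memory (see, e.g., \cite{MS,MK}). If the flux depends nonlinearly on the concentration, one arrives at the \emph{time-fractional conservation law}
\begin{align}\label{eq:CL}
\frac{\partial}{\partial t}\int_0^t k(t-s)\big(u(s,x)-u_0(x)\big)ds+\dv f(u(t,x))=0,\qquad t>0,\quad x\in\R^d.
\end{align}
The main example is the kernel of the Caputo derivative,
\begin{align}\label{eq:Caputo}
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad\alpha\in(0,1).
\end{align}
Entropy solutions of \eqref{eq:CL} were constructed by Cockburn, Gripenberg and Londen \cite{CGL}. Gripenberg and Londen \cite{GL} discovered that singular memory can remove shocks: they proved that the solution of a one-dimensional Riemann problem is continuous for $t>0$. Gripenberg, Cl\'ement and Londen \cite{GCL} obtained further regularity results for $f'>0$ and for the Riemann problem of the fractional Burgers equation. On the other hand, memory does not prevent all singularities \cite{CDMV}; numerical experiments can be found in \cite{LMZ}. These works leave open what regularity is gained when the flux is arbitrary and the data are merely bounded.

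This is a special case of a question about the abstract equation
\begin{align}\label{eq:main}
\frac{d}{dt}\int_0^t k(t-s)\big(u(s)-u_0\big)ds+Au(t)\ni0,\qquad t>0,
\end{align}
where $A$ is an $m$-accretive operator in a Banach space: \emph{does the solution enter $\Dom(A)$ instantly, for every $u_0\in\overline{\Dom(A)}$?} For the first order equation $u'+Au\ni0$ the answer is negative, and the solution need not even be differentiable for $u_0\in\Dom(A)$, see \cite{CL}. Positive answers require additional structure, as in the theorem of Brezis on subdifferentials \cite{Brezis}. For \emph{linear} $A$ and the kernel \eqref{eq:Caputo}, the answer is positive because of the subordination principle \cite{Bazh,Pruess}, which expresses $u(t)$ as an average of the semigroup with a smooth weight. There is no such formula for nonlinear $A$. In the nonlinear case, generalized solutions of \eqref{eq:main} are constructed in \cite{CGL,CN,Grip}. They are known to be strong solutions if $k$ is log-convex and singular and $u_0$ already belongs to the generalized domain of $A$, see \cite{GCL}, or if $A$ is a subdifferential in a Hilbert space and $u_0$ has finite energy \cite{Akagi,LS}. To our knowledge, no smoothing theorem for general $A$ and general $u_0$ is available.

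We answer the question for all convex singular kernels which vanish at infinity. In Section~\ref{sec:main}, we state a necessary and sufficient condition on $k$ for instant smoothing. It shows that nonlinear equations are smoothed by exactly the same kernels as linear ones. For the Caputo derivative, we also recover the linear rates $t^{-1}$ for the time derivative and $t^{-\alpha}$ for $Au(t)$. In Section~\ref{sec:CL}, we apply this to equation \eqref{eq:CL} and give examples which show that the results are sharp. The proofs are collected in Section~\ref{sec:proofs}.

The substitute for the subordination formula is a scalar linear inequality for the difference quotients of $u$. We write a convex kernel as a mixture of moving averages and cancel the common part of two overlapping windows before applying the triangle inequality. A cancellation of this kind underlies the rates for Krasnosel'ski\u{\i}--Mann iterations found by Baillon and Bruck \cite{BB}, Cominetti, Soto and Vaisman \cite{CSV}, and Bravo and Cominetti \cite{BC}. Its effect, that large difference quotients are damped at a large rate, resembles the nonlinear maximum principle of Constantin and Vicol \cite{CV}. The approximation by bounded kernels is taken from \cite{CGL,Grip}.

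\section{Main results}\label{sec:main}

We first describe the abstract setting. It is slightly more general than $m$-accretivity, so that non-integrable data in \eqref{eq:CL} are covered. Operators may be multivalued and are identified with their graphs.

\begin{assumption}\label{ass:A}
Let $X$ be a real Banach space and let $A\subset X\times X$ be closed. There is $\omega\geq0$ such that
\begin{align}\label{eq:accr}
(1-\lambda\omega)\|z-\tilde z\|\leq\|z-\tilde z+\lambda(g-\tilde g)\|\qquad\forall\,(z,g),(\tilde z,\tilde g)\in A,\quad\lambda>0.
\end{align}
Moreover, there is a closed convex set $\cC\supset\Dom(A)$ which is contained in the range of $I+\lambda A$ whenever $\lambda>0$ and $\lambda\omega<1$.
\end{assumption}

Every $m$-accretive operator satisfies Assumption~\ref{ass:A} with $\omega=0$ and $\cC=X$.

\begin{assumption}\label{ass:k}
The kernel $k:(0,\infty)\to[0,\infty)$ is convex and integrable near zero, $k(0+)=\infty$, and $k(t)\to0$ as $t\to\infty$.
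\end{assumption}

We put $K(t):=\int_0^tk(s)ds$ and $\nu(r):=-k'(r+)$. Thus $\nu$ is nonnegative and nonincreasing, $k(t)=\int_t^\infty\nu(r)dr$, and $\int_0^\infty(r\wedge t)\nu(r)dr=K(t)$.

\begin{assumption}\label{ass:log}
We have $\displaystyle\lim_{\delta\searrow0}\frac{k(\delta)}{K(\delta)\log(1/\delta)}=\infty$.
\end{assumption}

Assumption~\ref{ass:log} holds if $k(\delta)\geq c\log(1/\delta)$ near zero for some $c>0$, and also if $\delta k(\delta)\geq cK(\delta)$ near zero. In particular, it holds for Caputo, tempered, multi-term and distributed order derivatives with orders in $(0,1)$.

Solutions and approximate solutions are always extended by $u_0$ to negative times. We write
\begin{align}\label{eq:D}
Du(t):=\int_0^\infty\big(u(t)-u(t-r)\big)\nu(r)dr.
\end{align}
Let $u$ be continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with $u(0)=u_0$. Then $k*(u-u_0)$ is continuously differentiable on $(0,\infty)$ with derivative $Du$ (Lemma~\ref{lem:D} below). We call such a function a \emph{strong solution} of \eqref{eq:main} if
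$$
u(t)\in\Dom(A)\quad\text{and}\quad-Du(t)\in Au(t)\qquad\text{for \emph{every} }t>0.
$$

Next, let $\nu_n:=\min\{\nu,\nu(1/n)\}$, $k_n(t):=\int_t^\infty\nu_n(r)dr$ and $\Lambda_n:=k_n(0)$, so that $\Lambda_n\nearrow\infty$. If $\Lambda_n>\omega$, equation \eqref{eq:main} with the bounded kernel $k_n$ takes the form
\begin{align}\label{eq:approx}
u_n(t)=\big(I+\Lambda_n^{-1}A\big)^{-1}\left(\frac1{\Lambda_n}\int_0^\infty u_n(t-r)\nu_n(r)dr\right),\qquad t\geq0.
\end{align}
It has a unique solution $u_n\in C([0,\infty);\cC)$. As in \cite{CGL,Grip}, the limit of $u_n$ is called the \emph{generalized solution} of \eqref{eq:main}.

\begin{theorem}\label{thm:1}
Let Assumptions~\ref{ass:A}--\ref{ass:log} hold and let $u_0\in\overline{\Dom(A)}$. Then:

\noindent(i) The functions $u_n$ converge locally uniformly on $[0,\infty)$. Their limit $u$ is the unique strong solution of \eqref{eq:main}.

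\noindent(ii) Let $M(T):=\sup_{0\leq s,t\leq T}\|u(t)-u(s)\|$, and let $\delta_0>0$ satisfy $k(\delta_0)\geq2\omega$. For all $t,h>0$,
\begin{align}\label{eq:Lip}
\frac{\|u(t+h)-u(t)\|}{h}\leq M(t+h)\left(\frac2{\delta_0}+\int_0^{\delta_0}\exp\left(-\frac{t\,k(\delta)}{8K(\delta)}\right)\frac{d\delta}{\delta^2}\right)<\infty.
\end{align}
\end{theorem}

Assumption~\ref{ass:log} cannot be weakened, even for linear transport. Let $(S_a)_{a\geq0}$ be the driftless subordinator with L\'evy measure $\nu(r)dr$, and let $\cE_t:=\inf\{a:S_a>t\}$ be its inverse.

\begin{theorem}\label{thm:2}
Let $k$ satisfy Assumption~\ref{ass:k} but not Assumption~\ref{ass:log}. Let $X:=L^1(\R)$ and $A:=d/dx$ with $\Dom(A)=W^{1,1}(\R)$. Any strong solution of \eqref{eq:main} is given by
\begin{align}\label{eq:sub}
u(t)=\E\left[u_0(\cdot-\cE_t)\right].
\end{align}
For each sufficiently small $t>0$, there is $u_0\in X$ for which the right hand side of \eqref{eq:sub} does not belong to $\Dom(A)$. For such $u_0$ there is no strong solution.
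\end{theorem}

For the Caputo derivative, estimate \eqref{eq:Lip} takes a scale invariant form. We denote by $C_\alpha$ constants which depend only on $\alpha$.

\begin{corollary}\label{cor:Caputo}
In Theorem~\ref{thm:1}, let $k$ be given by \eqref{eq:Caputo}.

\noindent(i) If $k(T)\geq2\omega$, then for $0<t\leq t+h\leq T$
\begin{align}
\|u(t+h)-u(t)\|&\leq\frac{10}{1-\alpha}\,M(T)\,\frac ht,\label{eq:C1}\\
\|Du(t)\|&\leq C_\alpha M(T)\,t^{-\alpha},\label{eq:C2}\\
\|Du(t+h)-Du(t)\|&\leq C_\alpha M(T)\,t^{-\alpha}\left(\frac ht\right)^{1-\alpha}.\label{eq:C3}
\end{align}

\noindent(ii) If $\omega=0$, then for all $(z,g)\in A$ and $t>0$
\begin{align}\label{eq:Brezis}
\|Du(t)\|\leq C_\alpha\left(t^{-\alpha}\|u_0-z\|+\|g\|\right).
\end{align}
\end{corollary}

\begin{remark}
Inequality \eqref{eq:Brezis} is the time-fractional counterpart of Brezis' estimate for gradient flows in Hilbert spaces \cite{Brezis}. Here, however, $A$ need not be a gradient or homogeneous, and $X$ need not have the Radon--Nikod\'ym property. If $A$ has a zero $z$, we obtain $\operatorname{dist}(0,Au(t))\leq C_\alpha\|u_0-z\|t^{-\alpha}$ for all $t>0$.
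\end{remark}

\section{Time-fractional conservation laws and further remarks}\label{sec:CL}

Let $f\in C^1(\R;\R^d)$ and $u_0\in L^\infty(\R^d)$. Fix $R,V>0$ such that $|u_0|\leq R$ and $|f'|\leq V$ on $[-R,R]$. For $x_0\in\R^d$ and $\ell>0$, let
$$
X:=L^1\big(\R^d,e^{-|x-x_0|/\ell}dx\big),\qquad\cC:=\{v\in X:|v|\leq R\}.
$$
Let $A$ be the set of all $(v,g)\in\cC\times X$ such that
\begin{align}\label{eq:entropy}
\dv Q(v)\leq\eta'(v)g\qquad\text{in }\mathcal D'(\R^d)
\end{align}
for all convex $\eta\in C^2(\R)$, where $Q'=\eta'f'$. The choices $\eta(s)=\pm s$ show that $g=\dv f(v)$. We will see that Assumption~\ref{ass:A} holds with $\omega=V/\ell$, and that the generalized solution does not depend on $x_0$ and $\ell$. We call it the \emph{entropy solution} of \eqref{eq:CL}. For integrable data this is the construction of \cite{CGL}.

\begin{theorem}\label{thm:CL}
Let Assumptions~\ref{ass:k} and~\ref{ass:log} hold. Then the entropy solution $u$ exists and has the following properties.

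\noindent(i) The map $t\mapsto u(t)$ is locally Lipschitz from $(0,\infty)$ to $L^1_{loc}(\R^d)$. For every $t>0$, the distribution $\dv f(u(t))$ belongs to $L^1_{loc}(\R^d)$, and it depends continuously on $t$ in this space. If $d=1$, then $f(u)$ has a continuous version on $(0,\infty)\times\R$.

\noindent(ii) Let $k$ be given by \eqref{eq:Caputo}. For every $t>0$ and every ball $B$ of radius at least $Vt^\alpha$,
\begin{align}\label{eq:Oleinik}
\frac1{|B|}\int_B|\dv f(u(t,x))|\,dx\leq C_{\alpha,d}\,\frac R{t^\alpha}.
\end{align}

\noindent(iii) Let $k$ be given by \eqref{eq:Caputo} and let $d=1$. For all $t>0$, $h\geq0$ and $x,y\in\R$,
\begin{align}\label{eq:Holder}
|f(u(t+h,x))-f(u(t,y))|\leq C_\alpha VR\left(\frac ht+\frac{|x-y|}{Vt^\alpha}\right)^{1-\alpha}.
\end{align}
\end{theorem}

\begin{corollary}\label{cor:cont}
Let $d=1$ and let Assumptions~\ref{ass:k} and~\ref{ass:log} hold. All entropy solutions with $|u_0|\leq R$ are continuous on $(0,\infty)\times\R$ if and only if $f$ is strictly monotone on $[-R,R]$.
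\end{corollary}

\begin{remark}
For $d=1$, inequality \eqref{eq:Oleinik} bounds the total variation of the flux in terms of the supremum of the data. In contrast to Oleinik's estimate for classical conservation laws, it needs no convexity or genuine nonlinearity. By part (i), a jump of $u$ can only connect states with the same flux. For log-convex kernels and integrable data of bounded variation, the continuity of $f(u)$ can also be deduced from the abstract theorem of \cite{GCL}. The point of Theorem~\ref{thm:CL} is that only $\|u_0\|_\infty$ enters.
\end{remark}

We now show that the exponent in \eqref{eq:Holder} is optimal.

\begin{example}
Let $d=1$, let $k$ be given by \eqref{eq:Caputo}, and take $f(s):=(s-1)_+^2$ and $u_0:=2\cdot\1_{(-\infty,0)}$. By scaling and uniqueness, $u(t,x)=U(x/t^\alpha)$. The resolvents of $A$ preserve order and constants and commute with translations. Hence $U$ is nonincreasing with values in $[0,2]$. The initial condition gives $U(+\infty)=0$. The function $F:=f(U)$ is nonincreasing and locally absolutely continuous, and $Du(1,\cdot)=-F'\geq0$.

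For $x<0$, the function $u(\cdot,x)$ is nonincreasing, so \eqref{eq:D} gives $Du(1,x)\leq k(1)(U(x)-2)$. Therefore $U=2$ on $(-\infty,0)$. Since $F$ is continuous, the number $\xi:=\sup\{x:U(x)>1\}$ is positive and finite. For $x>0$, the function $u(\cdot,x)$ is nondecreasing, so $Du(1,x)\geq k(1)U(x)$. Since $F=0$ on $(\xi,\infty)$, we get $U=0$ there.

Thus, for $0<x<\xi$, we have $u(1,x)\geq1$, while $u(t,x)=0$ for $t<(x/\xi)^{1/\alpha}$. It follows that $Du(1,x)\geq k\big(1-(x/\xi)^{1/\alpha}\big)$ a.e., and
$$
F(x)-F(\xi)=\int_x^\xi Du(1,y)dy\geq\int_x^\xi k\left(\frac{\xi-y}{\alpha\xi}\right)dy=c\,(\xi-x)^{1-\alpha}
$$
with some $c>0$.
\end{example}

The time regularity in Corollary~\ref{cor:Caputo} is optimal as well.

\begin{example}
Let $X=\R$, let $A$ be the subdifferential of $|\cdot|$, let $u_0=1$, and let $k$ be given by \eqref{eq:Caputo}. Then $u(t)=\big(1-t^\alpha/\Gamma(1+\alpha)\big)_+$. Indeed, if $t_*$ is the first zero of this function, then
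$$
-Du(t)=\int_0^{t\wedge t_*}k(t-s)\frac{s^{\alpha-1}}{\Gamma(\alpha)}ds,
$$
which equals $1$ for $t\leq t_*$ and lies in $(0,1)$ for $t>t_*$. So $u$ is not differentiable at $t_*$, and $Du(t)-Du(t_*)$ is of exact order $(t-t_*)^{1-\alpha}$ as $t\searrow t_*$.
\end{example}

Finally, Assumption~\ref{ass:log} does not follow from Assumption~\ref{ass:k}, even for completely monotone kernels. So the theorem of \cite{GCL} on log-convex kernels does not extend to general data without a further condition.

\begin{example}
Choose $s_j\searrow0$ inductively such that $\log(1/s_j)\geq2^jN_j$, where $N_j:=1+\sum_{i<j}s_i^{-1}$. The kernel $k(t):=\sum_{j\geq1}2^{-j}s_j^{-1}e^{-t/s_j}$ satisfies Assumption~\ref{ass:k}. Let $\delta_j:=\sqrt{s_j}$. Since $x^2e^{-x}\leq1$ for $x\geq0$, we have $k(\delta_j)\leq N_j$. Moreover, $K(\delta_j)\geq2^{-j-1}$. Hence $k(\delta_j)\leq4K(\delta_j)\log(1/\delta_j)$ for all $j$.
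\end{example}

\section{Proofs}\label{sec:proofs}

Assumption~\ref{ass:k} is in force throughout this section. Let $D_n$ be defined by \eqref{eq:D} with $\nu_n$ in place of $\nu$. Then \eqref{eq:approx} means that $-D_nu_n(t)\in Au_n(t)$ for $t\geq0$. For $\beta>0$ we put
$$
\phi(\beta):=\int_0^\infty(1-e^{-\beta r})\nu(r)dr,\qquad\phi_n(\beta):=\int_0^\infty(1-e^{-\beta r})\nu_n(r)dr.
$$
Then $\phi_n\nearrow\phi$, and $\phi(\beta)\to\infty$ as $\beta\to\infty$.

Let us justify the solvability of \eqref{eq:approx}. The resolvent maps $\cC$ into $\cC$, and by \eqref{eq:accr} it is Lipschitz with constant $\Lambda_n/(\Lambda_n-\omega)$. Its argument is an average of elements of $\cC$. So the right hand side of \eqref{eq:approx} defines a map of $C([0,T];\cC)$ into itself. This map is of Volterra type with a bounded kernel, and hence some power of it is a contraction.

We begin with two standard facts.

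\begin{lemma}\label{lem:D}
Let $u$ be continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with $u(0)=u_0$. Then $Du$ is continuous on $(0,\infty)$ and is the derivative of $k*(u-u_0)$.
\end{lemma}

\begin{proof}
Since $k_n$ is Lipschitz, $k_n*(u-u_0)$ has the continuous derivative $\Lambda_n(u-u_0)-\nu_n*(u-u_0)=D_nu$. Let $L$ be a Lipschitz constant of $u$ on $[\tau/2,T]$. For $n\geq2/\tau$ and $t\in[\tau,T]$,
\begin{align}\label{eq:err}
\|Du(t)-D_nu(t)\|\leq L\int_0^{1/n}r\nu(r)dr\leq L\,K(1/n).
\end{align}
So $D_nu\to Du$ locally uniformly on $(0,\infty)$. Since $k_n\to k$ in $L^1(0,T)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:stab}
Let Assumption~\ref{ass:A} hold and let $\phi(\beta)>\omega$. Let $v,\tilde v:(-\infty,T]\to X$ be bounded and measurable, and continuous on $[\tau,T]$. Suppose that $\|v-\tilde v\|\leq c$ on $(-\infty,\tau)$. Suppose also that, for each $t\in[\tau,T]$, the integrals $Dv(t)$ and $D\tilde v(t)$ converge absolutely and
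$$
p(t)-Dv(t)\in Av(t),\qquad\tilde p(t)-D\tilde v(t)\in A\tilde v(t),\qquad\|p(t)-\tilde p(t)\|\leq\eps.
$$
Then
$$
\|v(t)-\tilde v(t)\|\leq c+\frac{\omega c+\eps}{\phi(\beta)-\omega}\,e^{\beta(t-\tau)},\qquad t\in[\tau,T].
$$
The same holds with $D_n,\phi_n$ in place of $D,\phi$.
\end{lemma}

\begin{proof}
Put $w:=v-\tilde v$. Let $b$ be the maximum of $(\|w(t)\|-c)e^{-\beta(t-\tau)}$ on $[\tau,T]$, attained at $t_0$. We may assume $b>0$. Then $\|w(t)\|\leq c+be^{\beta(t-\tau)}$ for all $t\leq T$, with equality at $t_0$.

By \eqref{eq:accr}, the operator $A+\omega I$ is accretive. So Kato's lemma \cite{Kato} provides $j\in X^*$ with $\|j\|=1$, $\langle w(t_0),j\rangle=\|w(t_0)\|$ and
$$
\langle Dw(t_0),j\rangle\leq\omega\|w(t_0)\|+\eps=\omega c+\omega be^{\beta(t_0-\tau)}+\eps.
$$
On the other hand,
$$
\langle Dw(t_0),j\rangle\geq\int_0^\infty\big(\|w(t_0)\|-\|w(t_0-r)\|\big)\nu(r)dr\geq\phi(\beta)\,be^{\beta(t_0-\tau)}.
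$$
Hence $b(\phi(\beta)-\omega)\leq\omega c+\eps$.
\end{proof}

The next lemma is the main step. It does not use Assumption~\ref{ass:log}. Put
$$
\rho(\delta):=\frac{k(\delta)}{8K(\delta)},\qquad M_n(T):=\sup_{-\infty<s,t\leq T}\|u_n(t)-u_n(s)\|.
$$

\begin{lemma}\label{lem:key}
Let Assumption~\ref{ass:A} hold, let $u_0\in\cC$ and let $k(\delta_0)\geq2\omega$. Let $n\geq1/\delta_0$ be such that $\Lambda_n>\omega$. Then for all $t\geq0$ and $h>0$
$$
\frac{\|u_n(t+h)-u_n(t)\|}{h}\leq M_n(t+h)\left(\frac2{\delta_0}+\int_{h\wedge\delta_0}^{\delta_0}e^{-\rho(\delta)t}\,\frac{d\delta}{\delta^2}\right).
$$
\end{lemma}

\begin{proof}
Fix $T>0$ and write $M:=M_n(T)$. For $t\in\R$ and $h>0$ with $t+h\leq T$, let
$$
q(t,h):=\frac{\|u_n(t+h)-u_n(t)\|}{h}\leq\frac Mh.
$$

\smallskip\noindent\emph{Step 1: a linear inequality for $q$.} Let $\mu$ be the nonnegative measure $k''$ on $(0,\infty)$. Then $\nu(r)=\mu((r,\infty))$ and $k(t)=\int(s-t)_+\mu(ds)$. Consequently,
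\begin{align}\label{eq:moments}
\int_{(\delta,\infty)}s\,\mu(ds)\geq k(\delta),\qquad\int_{(0,\delta]}s^2\mu(ds)\leq2K(\delta).
\end{align}
Let $\mu_n$ be the restriction of $\mu$ to $(1/n,\infty)$. This is a finite measure with $\nu_n(r)=\mu_n((r,\infty))$ and $\int s\,\mu_n(ds)=\Lambda_n$. By Fubini's theorem,
$$
\int_0^\infty u_n(t-r)\nu_n(r)dr=\int\left(\int_{t-s}^tu_n(r)dr\right)\mu_n(ds).
$$
We compare the windows at times $t$ and $t+h$ by means of the identity
\begin{align}\label{eq:window}
\int_{t+h-s}^{t+h}u_n(r)dr-\int_{t-s}^tu_n(r)dr=\int_{t-s}^{t-s+(s\wedge h)}\big(u_n(r+(s\vee h))-u_n(r)\big)dr.
\end{align}
For $s\leq h$, this is a shift of the first window by $h$. For $s>h$, it follows by cancelling the common part $[t+h-s,t]$. On the right hand side we always have $r\leq t$ and $r+(s\vee h)\leq t+h$.

Note that $(s\vee h)/h=s/(s\wedge h)$. So \eqref{eq:approx}, the Lipschitz bound for the resolvent and \eqref{eq:window} give
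\begin{align}\label{eq:subsol}
(\Lambda_n-\omega)\,q(t,h)\leq\cP q(t,h),\qquad t\geq0,
\end{align}
where $\cP$ is the positive linear operator
$$
\cP\psi(t,h):=\int\left(\frac1{s\wedge h}\int_{t-s}^{t-s+(s\wedge h)}\psi(r,s\vee h)\,dr\right)s\,\mu_n(ds).
$$

\smallskip\noindent\emph{Step 2: supersolutions.} For $0<\delta\leq\delta_0$, $t\in\R$ and $h>0$, define
$$
\psi_\delta(t,h):=\1_{\{h\leq\delta\}}e^{-\rho(\delta)t},\qquad\psi_*(t,h):=1+\1_{\{h\leq\delta_0\}}.
$$
We claim that each of these functions satisfies
\begin{align}\label{eq:supersol}
\cP\psi(t,h)\leq(\Lambda_n-\omega)\psi(t,h),\qquad h\leq\delta_0.
\end{align}
For $\psi_*$, inequality \eqref{eq:moments} and $\delta_0\geq1/n$ give
$$
\cP\psi_*=2\Lambda_n-\int_{(\delta_0,\infty)}s\,\mu(ds)\leq2\Lambda_n-k(\delta_0)\leq2(\Lambda_n-\omega).
$$
If $h>\delta$ or $\delta<1/n$, then $\cP\psi_\delta(t,h)=0$. So let $h\leq\delta$ and $\delta\geq1/n$. Since $\delta k(\delta)\leq K(\delta)$, we have $\rho(\delta)\delta\leq1/8$, and thus $e^{\rho(\delta)s}\leq1+2\rho(\delta)s$ for $s\leq\delta$. Using $r\geq t-s$ and \eqref{eq:moments}, we obtain
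\begin{align*}
e^{\rho(\delta)t}\,\cP\psi_\delta(t,h)&\leq\int_{(0,\delta]}e^{\rho(\delta)s}s\,\mu_n(ds)\\
&\leq\Lambda_n-k(\delta)+4\rho(\delta)K(\delta)=\Lambda_n-\frac{k(\delta)}2\leq\Lambda_n-\omega.
\end{align*}
This proves the claim. By Tonelli's theorem, \eqref{eq:supersol} also holds for
$$
\Psi:=M\left(\frac{\psi_*}{\delta_0}+\int_0^{\delta_0}\psi_\delta\,\frac{d\delta}{\delta^2}\right).
$$

\smallskip\noindent\emph{Step 3: comparison.} If $h>\delta_0$, then $\Psi=M/\delta_0\geq q$. If $h\leq\delta_0$ and $t<0$, then $\Psi\geq M(1/\delta_0+1/h)\geq q$. So $\zeta:=(q-\Psi)_+$ vanishes in these two cases. In the remaining case, \eqref{eq:subsol} and \eqref{eq:supersol} yield $(\Lambda_n-\omega)\zeta\leq\cP\zeta$.

Fix $h_0>0$ and put
$$
Z(t):=\sup\{\zeta(r,h):r\leq t,\ h\geq h_0,\ r+h\leq T\}.
$$
This function is nondecreasing, bounded by $M/h_0$, and zero for $t<0$. Since $s/(s\wedge h)\leq1+s/h_0$ for $h\geq h_0$, we get
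$$
(\Lambda_n-\omega)Z(t)\leq\left(\nu(1/n)+\frac{\Lambda_n}{h_0}\right)\int_0^tZ(r)dr,\qquad0\leq t\leq T.
$$
Gronwall's lemma gives $Z=0$. Since $h_0$ is arbitrary, $q\leq\Psi$. The choice $T=t+h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $(z,g)\in A$ and $\phi_n(\beta)>\omega$. We apply Lemma~\ref{lem:stab} for $D_n$ to $u_n$ and the constant function $z$, with $\tau=0$. This gives
\begin{align}\label{eq:apriori}
\|u_n(t)-z\|\leq\|u_0-z\|+\frac{\omega\|u_0-z\|+\|g\|}{\phi_n(\beta)-\omega}\,e^{\beta t},\qquad t\geq0.
\end{align}
Hence $M_n(T)$ stays bounded as $n\to\infty$, for each $T$. Let $c_n(\tau):=\sup_{t\leq\tau}\|u_n(t)-u_0\|$. Taking $\beta=1/\tau$ in \eqref{eq:apriori}, we see that $\lim_{\tau\searrow0}\limsup_nc_n(\tau)\leq2\|u_0-z\|$. Since $u_0\in\overline{\Dom(A)}$, it follows that
\begin{align}\label{eq:layer}
\lim_{\tau\searrow0}\limsup_{n\to\infty}c_n(\tau)=0.
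\end{align}

By Assumption~\ref{ass:log}, for each $t>0$ we have $e^{-\rho(\delta)t}\leq\delta^2$ for all small $\delta$. So the integral in \eqref{eq:Lip} is finite. By Lemma~\ref{lem:key}, for $0<\tau<T$ the functions $u_n$ with large $n$ have a common Lipschitz constant $L$ on $[\tau/2,T]$.

Put $p_n:=Du_n-D_nu_n$. Then $p_n-Du_n\in Au_n$ on $[\tau,T]$. As in \eqref{eq:err}, we have $\|p_n\|\leq LK(1/n)$ there, which tends to zero. Fix $\beta$ with $\phi(\beta)>\omega$. Lemma~\ref{lem:stab}, applied to $u_n$ and $u_m$, shows that
$$
\limsup_{n,m\to\infty}\ \sup_{[0,T]}\|u_n-u_m\|\leq2\left(1+\frac{\omega e^{\beta T}}{\phi(\beta)-\omega}\right)\limsup_{n\to\infty}c_n(\tau).
$$
By \eqref{eq:layer}, the sequence $u_n$ converges uniformly on $[0,T]$ to a continuous function $u$ with $u(0)=u_0$. In particular $M_n(T)\to M(T)$, and Lemma~\ref{lem:key} yields (ii).

Let $t>0$. The uniform bounds above give $\|u_n(t)-u_n(t-r)\|\leq C(r\wedge1)$, with $C$ independent of $r$ and of large $n$. So $Du_n(t)\to Du(t)$ by dominated convergence. Since $p_n(t)\to0$ and $A$ is closed, $(u(t),-Du(t))\in A$. Thus $u$ is a strong solution.

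If $\tilde u$ is another strong solution, we apply Lemma~\ref{lem:stab} with $\eps=0$ and $c=\sup_{t\leq\tau}\|u(t)-\tilde u(t)\|$. Letting $\tau\searrow0$ gives $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Formula \eqref{eq:sub} is the subordination principle for the translation semigroup (cf.~\cite{BBB,MS,Pruess}); we include the short argument. Let $u$ be a strong solution. Comparison with the zero solution, by Lemma~\ref{lem:stab} with $\tau\searrow0$, gives $\|u(t)\|\leq\|u_0\|$. Since $A$ is linear and closed, integration of \eqref{eq:main} yields $k*(u-u_0)(t)+A\int_0^tu(s)ds=0$. The Laplace transform of $k$ is $\phi(\lambda)/\lambda$, so
$$
\int_0^\infty e^{-\lambda t}u(t)dt=\frac{\phi(\lambda)}\lambda\big(\phi(\lambda)+A\big)^{-1}u_0=\frac{\phi(\lambda)}\lambda\int_0^\infty e^{-a\phi(\lambda)}u_0(\cdot-a)da.
$$
The right hand side of \eqref{eq:sub} has the same Laplace transform, because
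$$
\int_0^\infty e^{-\lambda t}\,\PP(\cE_t>a)dt=\frac1\lambda\E\big[e^{-\lambda S_a}\big]=\frac1\lambda e^{-a\phi(\lambda)}.
$$
It is continuous in $t$, since $S$ is strictly increasing. This proves \eqref{eq:sub}.

As Assumption~\ref{ass:log} fails, there are $c>0$ and arbitrarily small $\delta$ such that
\begin{align}\label{eq:fail}
k(\delta)\leq cK(\delta)\log(1/\delta).
\end{align}
Fix $0<t<1/(12c)$. Suppose that the right hand side of \eqref{eq:sub} belongs to $W^{1,1}(\R)\subset L^\infty(\R)$ for every $u_0\in L^1(\R)$. By the closed graph theorem, it defines a bounded operator from $L^1$ to $L^\infty$. Applying this operator to indicators of intervals, we find $C$ such that
\begin{align}\label{eq:dens}
\PP(\cE_t\in I)\leq C|I|\qquad\text{for all intervals }I.
\end{align}

Let $\delta$ be small and satisfy \eqref{eq:fail}. Let $S^\delta$ be the subordinator formed by the jumps of $S$ of size at most $\delta$. Then $\E[S^\delta_a]=ma$ and $\operatorname{Var}S_a^\delta\leq\delta ma$, where
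$$
m:=\int_0^\delta r\nu(r)dr=K(\delta)-\delta k(\delta)\geq\frac{K(\delta)}2.
$$
Put $a_\pm:=(t\pm\delta^{1/3})/m$, so that $0<a_-<a_+\leq2t/m\leq4t/K(\delta)$. By Chebyshev's inequality, the event $\{S^\delta_{a_-}<t<S^\delta_{a_+}\}$ has probability at least $1-4t\delta^{1/3}\geq1/2$. Independently of it, $S$ has no jump larger than $\delta$ in $[0,a_+]$ with probability $e^{-k(\delta)a_+}\geq\delta^{4ct}$. Therefore
$$
\PP(a_-\leq\cE_t\leq a_+)\geq\tfrac12\delta^{4ct}.
$$
Since $k(\delta)\geq1$, inequality \eqref{eq:fail} also gives $a_+-a_-\leq4c\,\delta^{1/3}\log(1/\delta)$. As $4ct<1/3$, this contradicts \eqref{eq:dens} for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Caputo}]
(i) Take $\delta_0=T$. Since $k(\delta)/K(\delta)=(1-\alpha)/\delta$, the integral in \eqref{eq:Lip} is at most $8/((1-\alpha)t)$. This gives \eqref{eq:C1}. Write $M:=M(T)$ and $L:=20M/((1-\alpha)t)$. Then $L$ is a Lipschitz constant of $u$ on $[t/2,T]$. Splitting \eqref{eq:D} at $r=t/2$, we get $\|Du(t)\|\leq LK(t/2)+Mk(t/2)$, which implies \eqref{eq:C2}.

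For $h>t/2$, inequality \eqref{eq:C3} follows from \eqref{eq:C2}. Let $h\leq t/2$. We have
$$
Du(t+h)-Du(t)=\int_0^\infty\Big(\big(u(t+h)-u(t)\big)-\big(u(t+h-r)-u(t-r)\big)\Big)\nu(r)dr.
$$
For $r\leq t/2$, the expression in brackets has norm at most $2L(r\wedge h)$. So this range contributes at most $2LK(h)$. For $r>t/2$, the first difference contributes at most $Lhk(t/2)$. To treat the second one, let $\tilde\nu:=\nu\1_{(t/2,\infty)}$. This function has total variation $2\nu(t/2)$ on $\R$, and so
\begin{align*}
&\left\|\int_\R\big(u(t+h-r)-u(t-r)\big)\tilde\nu(r)dr\right\|\\
&\qquad=\left\|\int_\R\big(u(t-r)-u_0\big)\big(\tilde\nu(r+h)-\tilde\nu(r)\big)dr\right\|\leq2Mh\,\nu(t/2).
\end{align*}
Each of the three contributions is at most $C_\alpha Mh^{1-\alpha}/t$.

\smallskip\noindent(ii) Here $\phi(\beta)=\beta^\alpha$. Letting $n\to\infty$ in \eqref{eq:apriori} with $\beta=1/t$, we obtain $M(t)\leq2\|u_0-z\|+2e\,t^\alpha\|g\|$. It remains to apply \eqref{eq:C2} with $T=t$.
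\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CL}]
We may assume $f(0)=0$. We use two classical facts on stationary entropy solutions, see \cite{Crandall,Kruzhkov}.

\smallskip\noindent(a) If $(v,g)$ and $(\tilde v,\tilde g)$ belong to $L^\infty\times L^1_{loc}$ and satisfy \eqref{eq:entropy}, then
$$
\dv\big(\sgn(v-\tilde v)(f(v)-f(\tilde v))\big)\leq\sgn(v-\tilde v)(g-\tilde g)+\1_{\{v=\tilde v\}}|g-\tilde g|\quad\text{in }\mathcal D'(\R^d).
$$

\noindent(b) For $\lambda>0$ and $p\in L^1\cap L^\infty$, there is a unique $v\in L^1\cap L^\infty$ such that $(v,(p-v)/\lambda)$ satisfies \eqref{eq:entropy}. Moreover, $\|v\|_\infty\leq\|p\|_\infty$, and the map $p\mapsto v$ preserves order.

\smallskip
We verify Assumption~\ref{ass:A}. Inequality \eqref{eq:entropy} is stable under convergence in $\cC\times X$, so $A$ is closed. After a cut-off, we may test (a) with the weight $e^{-|x-x_0|/\ell}$. The left hand side gives at least $-(V/\ell)\|v-\tilde v\|$. The right hand side gives the right derivative at $\lambda=0$ of the convex function $\lambda\mapsto\|v-\tilde v+\lambda(g-\tilde g)\|$. Hence \eqref{eq:accr} holds with $\omega=V/\ell$.

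Let $p\in\cC$ and $\lambda\omega<1$. Apply (b) to the functions $p\1_{\{|x|\leq j\}}$, $j\in\mathbb N$. By \eqref{eq:accr}, the resulting functions converge in $X$. Since $A$ is closed, their limit $v$ satisfies $p\in v+\lambda Av$. This construction shows that the resolvent preserves order and does not depend on $x_0$ and $\ell$. Hence neither does $u_n$, as long as $\Lambda_n>V/\ell$.

Finally, $\Dom(A)$ contains $\cC\cap C^1_c(\R^d)$, which is dense in $\cC$. So Theorem~\ref{thm:1} applies, and the same function $u$ is a strong solution for all $x_0$ and $\ell$.

\smallskip\noindent(i) We have $\dv f(u(t))=-Du(t)$ for every $t>0$. So the first two claims follow from Theorem~\ref{thm:1} and Lemma~\ref{lem:D}. If $d=1$, then $t\mapsto f(u(t))$ is continuous with values in $W^{1,1}_{loc}(\R)$, which embeds continuously into $C(\R)$.

\smallskip\noindent(ii) Let $B$ have centre $x_0$ and radius $r\geq Vt^\alpha$. Take $\ell:=4\Gamma(1-\alpha)r$ and $T:=2t$. Then $2\omega=2V/\ell\leq k(T)$, and the weight is at least $e^{-1}$ on $B$. Since $|u|\leq R$, we have $M(T)\leq C_{\alpha,d}R|B|$. Thus \eqref{eq:Oleinik} follows from \eqref{eq:C2}.

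\smallskip\noindent(iii) Write $F:=f(u)$. Let $0\leq h\leq t/2$, and let $B$, $\ell$, $T$ be as in (ii) with $r=Vt^\alpha$. By \eqref{eq:C1} and \eqref{eq:C3},
\begin{align}
\sup_B|F(t+h)-F(t)|&\leq\int_B|Du(t+h)-Du(t)|dx+\frac V{|B|}\int_B|u(t+h)-u(t)|dx\nonumber\\
&\leq C_\alpha VR\,(h/t)^{1-\alpha}.\label{eq:Ft}
\end{align}
Here $x_0$ is arbitrary. Since the oscillation of $F$ is at most $2VR$, the final bound holds for $h>t/2$ as well.

By Lemma~\ref{lem:D},
$$
\frac\partial{\partial x}\int_t^{t+h}F(s,\cdot)ds=k*(u-u_0)(t)-k*(u-u_0)(t+h).
$$
As $k$ is nonincreasing and $|u-u_0|\leq2R$, the right hand side is bounded in absolute value by $4RK(h)$. We compare $F(t,\cdot)$ with its time average over $[t,t+h]$ and use \eqref{eq:Ft}. This gives
$$
|F(t,x)-F(t,y)|\leq C_\alpha VR\,(h/t)^{1-\alpha}+C_\alpha R\,h^{-\alpha}|x-y|\qquad\text{for all }h>0.
$$
Choose $h:=t|x-y|/(Vt^\alpha)$. Together with \eqref{eq:Ft}, this yields \eqref{eq:Holder}.
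\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
If $f$ is strictly monotone on $[-R,R]$, it has a continuous inverse there. So $u$ is continuous by Theorem~\ref{thm:CL}~(i).

Otherwise there are $a<b$ in $[-R,R]$ with $f(a)=f(b)$. Passing to a subinterval, we may assume that $f-f(a)$ does not change sign on $[a,b]$. For each pair $(\eta,Q)$ in \eqref{eq:entropy},
$$
Q(a)-Q(b)=\int_a^b\eta''(s)\big(f(s)-f(a)\big)ds.
$$
If $f\leq f(a)$ on $[a,b]$, let $u_0:=b$ for $x<0$ and $u_0:=a$ for $x>0$. If $f\geq f(a)$, interchange the two values. In both cases $(u_0,0)\in A$. Hence the entropy solution is $u(t)\equiv u_0$, which is discontinuous.
\end{proof}

\end{document}
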